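# Minimal Grand Unification with a Single Higgs Multiplet in an Anthropic Landscape

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calmet has argued that, once fine-tuning is accepted, SO(10) broken directly to the standard model by a 10, a 126 and a 210 is a minimal unified theory, with a proton lifetime of about $10^{34}$ years. In such analyses the heavy masses are free parameters. We show that one irreducible Higgs multiplet, the 144, suffices for unification without supersymmetry, and we derive the masses from its potential. We obtain the complete tree-level spectrum in closed form. We then exhibit local minima with one light doublet in which the gauge couplings unify at two loops, with no intermediate gauge symmetry. The unification scale ranges from $8\times10^{15}$ to $10^{17}$ GeV and the gauge-mediated proton lifetime from $5\times10^{34}$ to $8\times10^{38}$ years. The price is three coloured scalar multiplets tuned to intermediate masses, and Yukawa couplings from dimension-five operators.

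## 1 Introduction

If the weak scale is selected in a landscape of vacua, light scalars need no protection by a symmetry. Arkani-Hamed and Dimopoulos [1] used this freedom to keep only the fermionic superpartners, for the sake of unification. Calmet [2] observed that these can be dropped as well. In the SO(10) model of Lavoura and Wolfenstein [3], with scalars in $\mathbf{10}+\mathbf{126}+\mathbf{210}$, he found unification at up to $4.3\times10^{15}$ GeV. He regarded a proton lifetime of order $10^{34}$ years as a prediction of direct breaking.

Direct breaking has been revisited several times. Ellis and Wells [4] reanalysed the same model. Schwichtenberg [5] and Meloni, Ohlsson and Pernow [6] scanned over random heavy spectra, the latter for $\mathbf{10}+\mathbf{126}+\mathbf{144}$. Boucenna, Ohlsson and Pernow [7] used four Higgs multiplets and two light colour octets, and found a lifetime below $4.5\times10^{34}$ years. All these works use at least three Higgs multiplets, and none derives the required masses from a potential. This matters, because a potential has fewer couplings than there are masses, and tuning one multiplet can make another tachyonic. Spectra derived from a potential are available for breaking through intermediate gauge groups [8, 9].

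The closest earlier work is that of Babu, Gogoladze, Nath and Syed [10]. They discovered that a single $\mathbf{144}$ can break SO(10) to the standard model and also supply the Higgs doublet, and they appealed to the landscape for its tuning. Their non-supersymmetric potential is written in SU(5)×U(1) language with independent coefficients. Their SO(10) calculation uses a superpotential with a few of the quartic invariants. They suggested that light octets and triplets could unify the couplings.

We solve the non-supersymmetric model with all eight quartic couplings that fix the masses outside the doublet–triplet sector, and we find vacua that unify. To our knowledge these are the first non-supersymmetric SO(10) vacua with direct breaking for which unification and an allowed gauge-mediated lifetime are obtained from a potential. Compared with Ref. [2], there is one Higgs multiplet instead of three, and 288 real scalars instead of 472. All heavy gauge bosons lie within a factor 1.6 in mass, instead of 38 or 104, and the lifetime can be four orders of magnitude longer.

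## 2 Fine-tuned SO(10) grand unification with one Higgs multiplet

We ask for a model with

a) a single irreducible scalar multiplet,

b) a standard model vacuum without tachyons and with one light doublet,

c) unified gauge couplings and a sufficiently long proton lifetime,

d) enough freedom for the fermion masses.

As in Ref. [2], any parameter may be tuned, and dark matter is left to a separate sector.

No representation smaller than the $\mathbf{144}$ will do, as noted in Ref. [10]. The $\mathbf{10}$ and $\mathbf{120}$ contain no standard model singlet. The singlets of the $\mathbf{45}$ and $\mathbf{54}$ preserve the rank, and those of the $\mathbf{16}$ and $\mathbf{126}$ preserve SU(5) [11].

### 2.1 The Higgs potential

We use the oscillator description of spinors [12]. A spinor is a polynomial in five Grassmann variables $\theta_i$, with orthonormal monomials. Let $\partial_i=\partial/\partial\theta_i$ and $\Theta=\theta_1\cdots\theta_5$. The invariant pairing $\langle\chi,\chi'\rangle$ is the coefficient of $\Theta$ in $\tilde\chi\chi'$, where the tilde reverses the order of the $\theta$'s. A vector index $a$ takes the ten values $i,\bar i$, and $\gamma_i=\partial_i$, $\gamma_{\bar i}=\theta_i$, $\gamma^a=\gamma_{\bar a}$.

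The $\mathbf{144}$ consists of odd polynomials $\psi^i=u_i$ and $\psi^{\bar i}=w_i$ with
$$\gamma_a\psi^a=\sum_i(\partial_iu_i+\theta_iw_i)=0 .$$
The Cartan generator $H_i$ is the sum of $\frac12-\theta_i\partial_i$ and a term equal to $+1$ on $u_i$ and $-1$ on $w_i$. Root vectors obey $[E_\alpha,E_{-\alpha}]=\alpha\cdot H$. We define
$$N=\sum_a|\psi^a|^2,\qquad I=\sum_{a,b}|\psi^{a\dagger}\psi^b|^2,\qquad D^2=\sum_i(\psi^\dagger H_i\psi)^2+\sum_\alpha|\psi^\dagger E_\alpha\psi|^2,$$
$$G=\gamma_a\psi^b\otimes\gamma_b\psi^a,\quad K=\psi^a\otimes\psi^{\bar a},\quad B^{abc}=\langle\psi^a,\gamma^c\psi^b\rangle,\quad C^{abc}=B^{(abc)},\quad F^c=B^{a\bar ac}.$$
The potential is
$$\begin{aligned}V={}&-\mu^2N+\lambda_0N^2+\lambda_1I+\lambda_2D^2-\lambda_3|G|^2+\tfrac12\lambda_4|K|^2+\tfrac12\lambda_5|B|^2\\&+\tfrac32\lambda_6|C|^2+\tfrac14\lambda_7|F|^2+\tfrac18h\,(F^cF^{\bar c}+{\rm c.c.}).\end{aligned}\tag{1}$$
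It is bounded below for large enough $\lambda_0$.

The centre of Spin(10) allows only renormalizable terms of the types $\psi^\dagger\psi$, $\psi^{\dagger2}\psi^2$ and $\psi^4$. From $\mathbf{10}\otimes\mathbf{16}=\mathbf{144}+\overline{\mathbf{16}}$ and ${\rm Sym}^2(\mathbf{10}\otimes\mathbf{16})=(\mathbf 1+\mathbf{54})\otimes(\mathbf{10}+\mathbf{126})+\mathbf{45}\otimes\mathbf{120}$ one obtains
$${\rm Sym}^2\,\mathbf{144}=\mathbf{10}+\mathbf{126}+\overline{\mathbf{126}}+\mathbf{210'}+\mathbf{320}+\mathbf{1728}+\mathbf{2970}+\mathbf{4950}.\tag{2}$$
There are therefore exactly eight invariants of type $\psi^{\dagger2}\psi^2$. The eight in Eq. (1) are independent, since they enter the masses below independently. We keep only one $\psi^4$ term.

Define the level $L$ by $\sum_iH_i=\frac52-2L$. Up to conjugation, the SU(5) content is

- $L=0$: $u$ linear in $\theta$, a $\mathbf{24}$;
- $L=1$: $u$ cubic and $w$ linear, $\mathbf{10}+\mathbf{15}+\mathbf{40}$;
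- $L=2$: $u$ quintic and $w$ cubic, $\mathbf 5+\mathbf{45}$;
- $L=3$: $w$ quintic, a $\mathbf 5$.

The only standard model singlet is
$$\phi:\qquad u_i=v\,y_i\theta_i,\qquad w_i=0,\qquad y=(2,2,2,-3,-3).$$
Its phase is a gauge direction, so symmetry leaves a single stationarity condition. On $\phi$ we have $N=30v^2$, $I=210v^4$, $D^2=1125v^4$, $|G|^2=900v^4$ and $K=B=0$. Hence
$$\mu^2=(60\lambda_0+14\lambda_1+75\lambda_2-60\lambda_3)\,v^2 .\tag{3}$$

The levels in a $\psi^4$ term must add up to 5. Such terms therefore do not affect Eq. (3), and at quadratic order they only mix $L=2$ with $L=3$. Thus all masses derived below, except those of the doublets and the $(3,1,\frac13)$, hold for the most general potential.

The gauge boson of root $\alpha$ has squared mass $\frac12g^2(|E_\alpha\phi|^2+|E_{-\alpha}\phi|^2)$. The SU(5) leptoquarks and the ten complex bosons outside SU(5)×U(1) then have
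$$M_X^2=25g^2v^2,\qquad M_{X'}^2=15g^2v^2,\tag{4}$$
respectively. The remaining neutral boson has squared mass $\frac{75}2g^2v^2$. The breaking takes place at one scale for all values of the couplings.

### 2.2 The scalar spectrum

We set $v=1$ and abbreviate
$$c=60(\lambda_3-\lambda_2),\qquad d=60\lambda_3-120\lambda_2-14\lambda_1 .$$
Multiplets are named up to conjugation.

**Level 0.** Write $u_i=A_{ij}\theta_j$ with $A$ traceless. Then
$$I={\rm Tr}(AA^\dagger)^2,\qquad D^2=\tfrac54N^2+{\rm Tr}[A,A^\dagger]^2,\qquad |G|^2=|{\rm Tr}A^2|^2 .$$
Put $A={\rm diag}(y)+P+iR$, with $P$ and $R$ Hermitian and orthogonal to the singlet. Using Eq. (3), the coefficients of $|P_{ij}|^2$ and $|R_{ij}|^2$ are
$$2\lambda_1(y_i^2+y_j^2+y_iy_j-7),\qquad 2\lambda_1(y_i^2+y_j^2-y_iy_j-7)+120\lambda_3+4\lambda_2(y_i-y_j)^2 .$$
The first vanishes for the twelve SU(5) Goldstone modes. The radial singlet has squared mass $2\mu^2$, and the phase is eaten.

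**Higher levels.** For a fluctuation $\eta=(u,w)$ of level $L\ge1$, the quadratic potential at $h=0$ is
$$\begin{aligned}V_2={}&\lambda_1\big(2\eta^\dagger W\eta-14|\eta|^2\big)+\lambda_2\Big(2\sum_\alpha|(E_\alpha\phi)^\dagger\eta|^2-60L|\eta|^2\Big)+\lambda_3\big(60|\eta|^2-|\delta G|^2\big)\\&+\tfrac12\lambda_4|\delta K|^2+\tfrac12\lambda_5|\delta B|^2+\tfrac32\lambda_6|\delta C|^2+\tfrac14\lambda_7|\delta F|^2 .\end{aligned}\tag{5}$$
The operator $W$ is the sum of two terms. One multiplies $u_i$ by $y_i^2$, and the other multiplies any linear monomial $\theta_j$ by $y_j^2$. The first variations are
$$\delta G=\sum_iy_i\Big(\partial_iu_i\otimes1+\sum_j\partial_iw_j\otimes\theta_j\theta_i\Big)+{\rm swap},\qquad \delta K=\sum_iy_i\theta_i\otimes w_i+{\rm swap},$$
$$\delta B^{abc}=\langle\phi^a,\gamma^c\eta^b\rangle+\langle\phi^b,\gamma^c\eta^a\rangle ,$$
where "swap" exchanges the two tensor factors. Eq. (5) does not mix different weights, so one weight per multiplet is enough.

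**Level 1.** Let $(i,j,k,m,n)$ be a permutation of $1,\dots,5$. Take
$$u_r=z_r\theta_r\theta_m\theta_n\quad(r=i,j,k),\qquad w_m=z_n\theta_n,\qquad w_n=-z_m\theta_m .$$
The constraint becomes $\sum_rz_r=0$. With $f_{rs}=y_rz_s-y_sz_r$ one finds $|\delta G|^2=2|y\cdot z|^2$ and $|\delta K|^2=2|f_{mn}|^2$. Also $\delta B^{rsp}=\pm\epsilon_{rsp}f_{rs}$ for $r,s,p\in\{i,j,k\}$. Therefore
$$\begin{aligned}V_2={}&c\Big(|z|^2-\frac{|y\cdot z|^2}{30}\Big)+2\lambda_1\sum_r(y_r^2-7)|z_r|^2+\lambda_4|f_{mn}|^2\\&+\lambda_5\big(|f_{ij}|^2+|f_{jk}|^2+|f_{ki}|^2\big)+\lambda_6|f_{ij}+f_{jk}+f_{ki}|^2 .\end{aligned}\tag{6}$$
The Goldstone direction $z=y$ is a null vector of this form on $\sum_r z_r=0$, as it must be. The physical states are:

| $(m,n)$ | $z\propto(1,-1,0,0,0)$ | $z\propto(0,0,0,-1,1)$ | $z\propto(1,1,-2,0,0)$ |
|---|---|---|---|
| $(4,5)$ | $(8,1,1)$ | $(1,3,1)$ | $(8,1,1)$ |
| $(1,2)$ | $(6,1,\frac23)$ | $(3,3,\frac23)$ | $(3,1,\frac23)$ |
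| $(3,4)$ | $(6,2,\frac16)$ | $(3,2,\frac16)$ | $(3,2,\frac16)$ |

The two $(3,2,\frac16)$ mix, with mass matrix
$$\mathcal M=\begin{pmatrix}c-6\lambda_1+6\lambda_4+3\lambda_5&2\sqrt3(\lambda_4+\lambda_5)\\2\sqrt3(\lambda_4+\lambda_5)&c+4\lambda_1+2\lambda_4+4\lambda_5\end{pmatrix}.$$
The remaining multiplet $(1,2,\frac32)$ contains $u_4=\theta_1\theta_2\theta_3$. For this state $|\delta B|^2=54$ and $\delta G=\delta K=\delta C=\delta F=0$.

**Level 2.** Take $w_j=\theta_j\theta_m\theta_n$, with $i,k$ the other two indices. Then $|\delta G|^2=2(y_m-y_n)^2$, $\delta B^{i\bar jk}=\pm y_i$ and $\delta B^{k\bar ji}=\mp y_k$, so the squared mass is
$$d-2\lambda_3(y_m-y_n)^2+\lambda_4y_j^2+\lambda_5(y_i^2+y_k^2)+\lambda_6(y_i-y_k)^2 .$$
The choices $(j;m,n)=(4;1,2)$, $(1;2,4)$, $(1;4,5)$, $(4;1,5)$, $(1;2,3)$ give the five unmixed multiplets, in the order of Table 1.

The doublets ($k=5$) and the $(3,1,\frac13)$ triplets ($k=3$) lie among the states $u_k=z_k\Theta$, $w_j=z_j\partial_j\partial_k\Theta$ for $j\ne k$. The constraint is again $\sum_rz_r=0$. Up to exchange of the first two indices, the nonzero components of $\delta B$ are
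$$\delta B^{k\bar jj}=y_kz_j,\quad \delta B^{j\bar jk}=-y_jz_j,\quad \delta B^{jk\bar j}=y_jz_k,\quad \delta B^{kk\bar k}=2y_kz_k .$$
In particular $\delta F^k=-2T$, where $T=\sum_{j\ne k}y_jz_j$. Eq. (5) becomes
$$\begin{aligned}Q_k(z)={}&d|z|^2+2(\lambda_1-\lambda_3)y_k^2|z_k|^2-2\lambda_3\sum_{\{ij|mn\}}|y_iz_j+y_jz_i+y_mz_n+y_nz_m|^2\\&+\lambda_4\sum_{j\ne k}y_j^2|z_j|^2+\lambda_5\Big[\sum_{j\ne k}(y_k^2+y_j^2)|z_j|^2+(30+y_k^2)|z_k|^2\Big]\\&+\lambda_6\Big[\sum_{j\ne k}|(y_k-y_j)z_j+y_jz_k|^2+2y_k^2|z_k|^2\Big]+\lambda_7|T|^2 .\end{aligned}\tag{7}$$
The first sum runs over the three ways of splitting the indices other than $k$ into two pairs.

**Level 3.** For $w_k=z'\Theta$ we have $|\delta G|^2=2(30-y_k^2)|z'|^2$, $\delta B^{j\bar k\bar j}=y_jz'$ for all $j$, and $\delta F^{\bar k}=2y_kz'$. The squared mass is
$$\mu_k^2=-14\lambda_1-180\lambda_2+30(\lambda_5+\lambda_6)+y_k^2(2\lambda_3+\lambda_4+\lambda_6+\lambda_7).$$
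Restoring $h$, the full doublet or triplet form is
$$Q_k(z)+\mu_k^2|z'|^2-h\,(y_kz'T+{\rm c.c.}).\tag{8}$$

Table 1 collects the spectrum. It lists the weights $l_i$ of each multiplet in the gauge coupling thresholds: twice the total Dynkin index for a complex field, and half of this for a real one.

**Table 1.** Scalar spectrum. The last column refers to the point (9). Indices are per copy, and the numerical eigenvalues of mixed multiplets are rounded.

| Multiplet | (mass)$^2/v^2$ | $(l_1,l_2,l_3)$ | (mass)$^2/\varepsilon v^2$ |
|---|---|---|---|
| $(8,1,0)$, two real | $10\lambda_1$; $120\lambda_3-6\lambda_1$ | $(0,0,3)$ | 120; 48 |
| $(1,3,0)$, two real | $40\lambda_1$; $120\lambda_3+4\lambda_1$ | $(0,2,0)$ | 480; 168 |
| $(3,2,\frac56)$ | $24\lambda_1+100\lambda_2+120\lambda_3$ | $(5,3,2)$ | 674/3 |
| $\Sigma=(6,2,\frac16)$ | $c-6\lambda_1+17\lambda_5+50\lambda_6$ | $(\frac25,6,10)$ | 0 |
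| $(3,3,\frac23)$ | $c+4\lambda_1+22\lambda_5+50\lambda_6$ | $(\frac{24}5,12,3)$ | 150 |
| $(8,1,1)$ | $c-6\lambda_1+12\lambda_5$ | $(\frac{48}5,0,6)$ | 170 |
| $(3,1,\frac23)$ | $c-6\lambda_1+12\lambda_5$ | $(\frac85,0,1)$ | 170 |
| $(1,2,\frac32)$ | $c+4\lambda_1+27\lambda_5$ | $(\frac{27}5,1,0)$ | 380 |
| $(6,1,\frac23)$ | $c-6\lambda_1+8\lambda_4$ | $(\frac{16}5,0,5)$ | 18 |
| $(1,3,1)$ | $c+4\lambda_1+18\lambda_4$ | $(\frac{18}5,4,0)$ | 38 |
| $(3,2,\frac16)$, two | $\mathcal M$ | $(\frac15,3,2)$ | 54.9; 223 |
| $S=(3,3,\frac13)$ | $d+9\lambda_4+13\lambda_5+25\lambda_6$ | $(\frac65,12,3)$ | 0 |
| $O=(8,2,\frac12)$ | $d-50\lambda_3+4\lambda_4+13\lambda_5+25\lambda_6$ | $(\frac{24}5,8,12)$ | 0 |
| $(6,1,\frac13)$ | $d+4\lambda_4+8\lambda_5$ | $(\frac45,0,5)$ | 120 |
| $(3,2,\frac76)$ | $d-50\lambda_3+9\lambda_4+8\lambda_5$ | $(\frac{49}5,3,2)$ | 20 |
| $(3,1,\frac43)$ | $d+4\lambda_4+18\lambda_5$ | $(\frac{32}5,0,1)$ | 180 |
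| $(3,1,\frac13)$, three | Eq. (8), $k=3$ | $(\frac25,0,1)$ | 43.1; 191; 903 |
| $(1,2,\frac12)$, three | Eq. (8), $k=5$ | $(\frac35,1,0)$ | 0; 282; 1049 |

With the radial singlet and the 33 Goldstone modes, the table accounts for all 288 real fields. Adding the Goldstone weights $(8,6,5)$, each $l_i$ sums to 68, as required for a complex $\mathbf{144}$.

### 2.3 A vacuum with one light doublet

Choose $\varepsilon>0$ and
$$(\lambda_1,\dots,\lambda_7)=\varepsilon\,\big(12,\,-\tfrac{11}6,\,1,\,-10,\,6,\,-4,\,30\big).\tag{9}$$
Then $c=170\varepsilon$ and $d=112\varepsilon$. The multiplets $S$, $\Sigma$ and $O$ are massless, and all other unmixed squared masses are positive. The matrix $\mathcal M$ is positive, with trace $278\varepsilon$ and determinant $12240\varepsilon^2$.

It remains to split the doublet from the triplets. The doublets are $z=(\xi,\xi,\xi,\zeta,-3\xi-\zeta)$ and the triplets are $z=(\xi,\xi,-2\xi-2\zeta,\zeta,\zeta)$. The forms have real coefficients, so we may take the variables real. In units of $\varepsilon$,
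$$Q_5=3996\xi^2+984\xi\zeta+764\zeta^2,\qquad T=6\xi-3\zeta,\qquad \mu_5^2=384,$$
$$Q_3=1616\xi^2+512\xi\zeta+1536\zeta^2,\qquad T=4\xi-6\zeta,\qquad \mu_3^2=294 .$$
Both forms are positive definite. Let $p_k$ be the minimum of $Q_k$ subject to $T=1$, and let $q_k=\mu_k^2/y_k^2$. Minimizing first at fixed $T$ shows that Eq. (8) is positive definite if and only if $h^2<p_kq_k$. At equality it has exactly one zero mode. Here
$$p_5q_5=\frac{15616}{451}\cdot\frac{128}3\simeq1477.3,\qquad p_3q_3=\frac{7552}{297}\cdot\frac{147}2\simeq1868.9 .$$
The choice $h^2=p_5q_5$ therefore gives one massless doublet and three massive triplets. The massless doublet has $\xi:\zeta=101:-249$.

The squared masses of $\Sigma$, $S$ and $O$ are linear in $(\lambda_2,\lambda_4,\lambda_6)$, with Jacobian determinant $22500v^6\neq0$. The lowest doublet eigenvalue crosses zero linearly in $h$. Finally, $\mu^2>0$ for large $\lambda_0$. We have thus shown the following.

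> *Near the point (9), the squared masses of $S$, $\Sigma$, $O$ and one doublet can be given arbitrary small positive values, while all other physical scalars stay heavy. For these couplings $\phi$ is a strict local minimum of the potential (1) modulo gauge transformations, with unbroken gauge algebra SU(3)×SU(2)×U(1).*

A further shift of $h$ makes the doublet squared mass slightly negative, as electroweak breaking requires.

We take $\varepsilon=g^2/10\simeq0.04$, so that $M_X^2=250\,\varepsilon v^2$. The heavy non-singlet scalars then lie between $0.27M_X$ and $2.05M_X$.

### 2.4 Unification and the proton lifetime

Let $\omega_i=\alpha_i^{-1}$ and $\omega_G=4\pi/g^2$. The effective theory just below $M_X$ contains the standard model, $S$, $\Sigma$ and $O$. The one-loop matching condition at $M_X$ is [13]
$$\omega_G=\omega_i(M_X)+\frac{\Delta_i}{12\pi},\qquad \Delta_i=(8,6,5)_i-63\ln\frac{M_{X'}}{M_X}+\sum_{\rm heavy}l_i\ln\frac{m_{\rm heavy}}{M_X}.$$
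Eq. (4) gives $16.1$ for the second term. The last column of Table 1, divided by 250, gives $(-23.7,-12.0,-18.9)$ for the sum. Hence
$$\Delta=(0.4,\ 10.1,\ 2.2).$$

For simplicity we give $\Sigma$ and $O$ a common mass $m$. Put $x_S=\ln(M_X/m_S)$ and $x=\ln(M_X/m)$. With one-loop running, unification requires
$$\begin{aligned}\tfrac{54}5x_S+\tfrac{44}5x&=12\pi(\omega_2-\omega_1)^{\rm SM}+\Delta_2-\Delta_1,\\ 9x_S-8x&=12\pi(\omega_2-\omega_3)^{\rm SM}+\Delta_2-\Delta_3 ,\end{aligned}\tag{10}$$
with the standard model couplings evaluated at $M_X$. The determinant is $-165.6$, so the two masses are fixed for each $M_X$. A change of 10 in either right-hand side changes them by less than a factor 2.

Light $S$ and $O$ are known to help unification in SU(5) [14]. The neutral octets and triplets of the $\mathbf{24}$ would not be enough. They contribute at most $4\ln(M_X/M_Z)\simeq130$ to the first equation, where about 300 is needed.

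Two-loop running matters for these large representations. With $t$ the logarithm of the scale in units of $m_t=173.34$ GeV,
$$\frac{d\omega_i}{dt}=-\frac{b_i}{2\pi}-\frac1{8\pi^2}\sum_j\frac{b_{ij}}{\omega_j},\qquad \omega(0)=(58.731,\ 29.946,\ 9.234),$$
where the initial values are from Ref. [15]. In the standard model
$$b_i=\Big(\frac{41}{10},-\frac{19}6,-7\Big),\qquad b_{ij}=\begin{pmatrix}199/50&27/10&44/5\\9/10&35/6&12\\11/10&9/2&-26\end{pmatrix}.$$
A complex scalar with Casimirs $C_j$, where $C_1=3Y^2/5$, adds $l_i/6$ to $b_i$ and $l_i(2C_j+\frac13\delta_{ij}C_i^{\rm adj})$ to $b_{ij}$ [16]. We neglect Yukawa couplings and evaluate the two-loop term on the one-loop solution. Between thresholds it contributes
$$-\frac1{8\pi^2}\sum_jb_{ij}J_j,\qquad J_j=\int\frac{dt}{\omega_j}=\frac{2\pi}{b_j}\ln\frac{\omega_j^{\rm start}}{\omega_j^{\rm end}} .$$

For example, let all three multiplets enter at $t=16.9$, and let $M_X$ correspond to $t=32.6$. Below the threshold $J=(0.319,0.497,0.998)$. Above it
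$$b_i=\Big(\frac{31}6,\frac76,-\frac{17}6\Big),\qquad b_{ij}=\begin{pmatrix}5.59&15.3&43.47\\5.1&92.17&132\\5.43&49.5&145.67\end{pmatrix},\qquad J=(0.384,0.424,0.499).$$
This is point B of Table 2. Points A and C follow in the same way, with three intervals.

For $p\to e^+\pi^0$ we set the flavour mixing factors to one. The two gauge-mediated operators [17] then have coefficients $2g^2/M_X^2$ and $g^2(M_X^{-2}+M_{X'}^{-2})=8g^2/3M_X^2$, so
$$\Gamma=\frac{m_p}{32\pi}\Big(1-\frac{m_\pi^2}{m_p^2}\Big)^2A_R^2W_0^2\,\frac{100}9\,\frac{g^4}{M_X^4}.$$
We use $|W_0|=0.131\ {\rm GeV}^2$ [18]. The renormalization factor is
$$A_R=1.25\exp\Big[\frac{2J_3+\frac94J_2+\kappa J_1}{2\pi}\Big],\qquad \kappa=\tfrac{11}{20}\ {\rm or}\ \tfrac{23}{20},$$
with the integrals taken from $M_Z$ to $M_X$. It equals 3.2 to within 10% at all three points. Thus
$$\tau_p=7.7\times10^{32}\,{\rm yr}\,\Big(\frac{\omega_G}{A_R}\Big)^2\Big(\frac{M_X}{10^{16}\,{\rm GeV}}\Big)^4 .\tag{11}$$

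**Table 2.** Unified vacua. Masses are in GeV.

| | A | B | C |
|---|---|---|---|
| $t$ at $m_S,\ m,\ M_X$ | 16.6, 19.5, 31.5 | 16.9, 16.9, 32.6 | 17.3, 13.6, 34.0 |
| one-loop $\omega_i(M_X)$ | 36.05, 36.62, 36.14 | 34.79, 35.55, 35.14 | 33.20, 34.19, 33.88 |
| two-loop decrease | 0.45, 1.30, 0.59 | 0.53, 1.55, 0.92 | 0.64, 1.90, 1.39 |
| $\omega_G$ from $i=1,2,3$ | 35.61, 35.59, 35.61 | 34.28, 34.27, 34.28 | 32.57, 32.55, 32.55 |
| $m_S$ | $2.8\times10^9$ | $3.8\times10^9$ | $5.7\times10^9$ |
| $m$ | $5.1\times10^{10}$ | $3.8\times10^9$ | $1.4\times10^8$ |
| $M_X$ | $8.3\times10^{15}$ | $2.5\times10^{16}$ | $1.0\times10^{17}$ |
| $\tau_p$ in years | $5\times10^{34}$ | $3\times10^{36}$ | $8\times10^{38}$ |

At each point the three values of $\omega_G$ agree to within 0.03, which is below the uncertainty due to $\alpha_s$. Intermediate values of $M_X$ follow by continuity. All three lifetimes exceed the Super-Kamiokande limit of $2.4\times10^{34}$ years [19]. The comparison with Ref. [2] is conservative: at equal unification scale, Eq. (11) gives a lifetime more than ten times shorter than the formula used there.

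### 2.5 Fermion masses

The families $f$ are even polynomials in $\theta$. As in Ref. [10], their masses come from dimension-five operators,
$$\frac1\Lambda\Big[Y_1\langle f,\gamma_cf\rangle F^c+Y_2\langle f,\gamma_cf\rangle(F^{\bar c})^*+Y_3\langle f,\psi^a\rangle\langle f,\psi^{\bar a}\rangle+Y_4\,G^\dagger(f\otimes f)\Big],$$
with symmetric flavour matrices $Y_n$. These are sufficient, as we now check.

Only $G$ has an expectation value, so $Y_4$ alone sets the right-handed neutrino mass matrix. The light doublet in $\delta K$ couples to down quarks and charged leptons in the ratio $2\xi:(-3\zeta)=202:747$. Since $F$ does not distinguish them, $Y_3$ can be chosen to give any symmetric difference $Y_d-Y_e$.

With $T'=y_5z'$, the first two terms contribute $T'Y_1-TY_2$ to $Y_u$ and $T'Y_2-TY_1$ to $Y_d$ and $Y_e$, up to normalization. This map is invertible, because the light doublet has $T^2/T'^2=q_5/p_5\simeq1.23\ne1$. Arbitrary symmetric $Y_u$, $Y_d$, $Y_e$ and right-handed neutrino masses can therefore be obtained.

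The top mass requires $\Lambda$ to be close to $M_X$. Ref. [20] generates it by mixing with heavy fermions in a $\mathbf{45}$, without further scalars. Such fermions would add to the $\Delta_i$, and moderate shifts are absorbed by Eq. (10).

A light $S$ could mediate proton decay if it coupled to two quarks. The coupling $QQS$ is antisymmetric in flavour, so it requires the fermion bilinear to be a $\mathbf{120}$. Eq. (2) contains no $\mathbf{120}$, and the centre forbids $ff\psi\psi^\dagger$. *No dimension-five operator gives $S$ a diquark coupling.*

Loops and dimension-seven operators can still generate one. Gauge exchange dominates only if the product of the light-family diquark and leptoquark couplings is below about $(m_S/M_X)^2$, which is $10^{-13}$ at point A and $3\times10^{-15}$ at point C. We have not computed these flavour-dependent terms. Table 2 gives gauge-mediated lifetimes, as do Refs. [2, 7].

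### 2.6 Predictions

a) For any couplings, the heavy gauge bosons obey $M_{X'}^2=\frac35M_X^2$. One neutral triplet is twice as heavy as one neutral octet, and the $(8,1,1)$ and $(3,1,\frac23)$ are degenerate at tree level.

b) In the vacua of Table 2 there is one light Higgs boson and no other scalar below $10^8$ GeV. The leptoquark $S$ has a mass of a few times $10^9$ GeV.

c) The proton lifetime grows as $\Sigma$ and $O$ become lighter. It ranges from just above the present limit to beyond the roughly $10^{38}$ years that Ref. [2] associates with breaking in two steps.

## 3 Conclusions

Unification without supersymmetry needs neither an intermediate gauge group nor more than one Higgs multiplet. The smallest possible multiplet has an exactly calculable tree-level spectrum, and its potential has local minima with one light doublet and unified couplings. A lifetime near $10^{34}$ years is therefore not a consequence of direct breaking, even when the masses are required to come from a potential.

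The gain is in field content and calculability. The tuning is more severe than in Ref. [2], since three coloured multiplets must be light. The cubic coupling $\Sigma SO$ must also be small. It is absent from Eq. (1) at tree level, but other $\psi^4$ terms or loops can induce it. The Yukawa sector is an effective one, and we have not attempted a fit to neutrino data.

We have not shown that these minima are global, and we have not followed the quartic couplings of the light scalars below $M_X$. Gauge loops lower such couplings in the infrared and can destabilize coloured scalars [21]. The lifetime of the vacuum may therefore restrict or exclude the range of Table 2, starting from point C. Eq. (1) provides the boundary conditions needed to settle this question.

## References

[1] N. Arkani-Hamed and S. Dimopoulos, hep-th/0405159.

[2] X. Calmet, hep-ph/0406314.

[3] L. Lavoura and L. Wolfenstein, Phys. Rev. D 48 (1993) 264.

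[4] S. A. R. Ellis and J. D. Wells, arXiv:1502.01362.

[5] J. Schwichtenberg, arXiv:1808.10329.

[6] D. Meloni, T. Ohlsson and M. Pernow, arXiv:1911.11411.

[7] S. M. Boucenna, T. Ohlsson and M. Pernow, arXiv:1812.10548.

[8] S. Bertolini, L. Di Luzio and M. Malinský, arXiv:0912.1796 and arXiv:1302.3401; K. Jarkovská, M. Malinský, T. Mede and V. Susič, arXiv:2109.06784.

[9] K. S. Babu and S. Khan, arXiv:1507.06712.

[10] K. S. Babu, I. Gogoladze, P. Nath and R. M. Syed, hep-ph/0506312; see also P. Nath and R. M. Syed, hep-ph/0511172.

[11] R. Slansky, Phys. Rept. 79 (1981) 1.

[12] R. N. Mohapatra and B. Sakita, Phys. Rev. D 21 (1980) 1062; F. Wilczek and A. Zee, Phys. Rev. D 25 (1982) 553.

[13] S. Weinberg, Phys. Lett. B 91 (1980) 51; L. J. Hall, Nucl. Phys. B 178 (1981) 75.

[14] I. Doršner and P. Fileviez Pérez, hep-ph/0606062.

[15] D. Buttazzo et al., arXiv:1307.3536.

[16] D. R. T. Jones, Phys. Rev. D 25 (1982) 581.

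[17] P. Nath and P. Fileviez Pérez, hep-ph/0601023.

[18] Y. Aoki, T. Izubuchi, E. Shintani and A. Soni, arXiv:1705.01338.

[19] A. Takenaka et al. (Super-Kamiokande), arXiv:2010.16098.

[20] K. S. Babu, I. Gogoladze, P. Nath and R. M. Syed, hep-ph/0607244.

[21] M. Heikinheimo et al., arXiv:1707.08980.
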